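# Generically $m$-transitive actions on groups of Morley rank less than $m(m+1)/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkman and Borovik classified the generically $m$-transitive actions by automorphisms on connected solvable groups of Morley rank at most $m$. We remove the solvability hypothesis and, for $m\ge7$, replace the bound $m$ by a quadratic one. A connected group of rank less than $m(m+1)/2$ admitting such an action is abelian, and this bound is sharp. In the same range, for $m\geq 7$, we determine all irreducible actions. The main tool is a linearisation theorem for groups containing quadratic elements.

## 1. Introduction

All groups and actions are definable in a structure of finite Morley rank. Throughout, $G$ acts by automorphisms on an infinite connected group $V$, and $n=\operatorname{rk}V$. The action is *generically $m$-transitive* if $G$ has a generic orbit on $V^m$.

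An abelian $V$ is *irreducible* if $0$ and $V$ are its only definable invariant subgroups. It then either has prime exponent $p$ (*characteristic $p$*) or is torsion-free divisible (*characteristic $0$*). It is *linear* if it is a vector space over a definable algebraically closed field and $G$ acts linearly.

### Previous results

Berkman and Borovik [BB18] proved that a generically sharply $m$-transitive action on an abelian $V$ without involutions, with $n\le m$, is the natural action of $\mathrm{GL}_m(F)$. They removed sharpness in odd characteristic in [BB22]. The best result to date is the following.

> **Theorem [BB24].** If $G$ is faithful and generically $m$-transitive on a *solvable* $V$, and $n\le m$, then $n=m$ and the action is that of $\mathrm{GL}_m(F)$ on $F^m$.

For nonsolvable $V$, they deduce from [AW] only that $n\ge m$, assuming that the action is generically sharp and $V$ has no involutions. For $n>m$ in odd characteristic, the classifications I know of either require $n\le3$ [De, BD, Fr] or assume that $G$ has an algebraic normal subgroup [Bo, BB24].

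### New results

**Theorem A.** *If $G$ is generically $m$-transitive on a nonabelian $V$, then $n\ge m(m+1)/2$.*

**Theorem B.** *Let $m\ge5$. Let $G$ be connected, and faithful, irreducible and generically $m$-transitive on an abelian $V$. Assume one of the following:*

1. *$V$ has odd characteristic and $n<m(m+1)/2$, with $n\le15$ if $m=6$;*
2. *$V$ has characteristic $0$ or $2$, and $n<m^3-m$.*

*Then there are a definable algebraically closed field $F$ and a definable connected irreducible group $H\le \mathrm{GL}_b(F)$ such that*
$$V=F^a\otimes F^b,\qquad G=\mathrm{SL}_a(F)\otimes H,$$
*where either $a>mb$, or $a=mb$ and $\det H=F^*$. Conversely, all these actions are generically $m$-transitive.*

**Theorem C.** *Let $G$ be connected, faithful and irreducible on an abelian $V$ of odd characteristic. Suppose that $g,h\in G$ satisfy $(g-1)^2=(h-1)^2=0$ and generate an infinite group. Then $V$ is linear.*

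No hypothesis is made on the simple sections of $G$.

**Corollary D.**

1. *The theorem of [BB24] holds for every $m$ without the word "solvable".*
2. *In Theorem B, if $n<4m$ then $\mathrm{SL}_a(F)\le G\le\mathrm{GL}_a(F)$ and $V=F^a$. If $n<2m$ then $G$ is $\mathrm{SL}_n(F)$ or $\mathrm{GL}_n(F)$.*
3. *In Theorem B, a generically sharply $m$-transitive action is that of $\mathrm{GL}_m(F)$ on $F^m$.*
4. *A permutation group on an infinite set of rank $r$ with a definable simple regular normal subgroup is not generically $r$-transitive. This proves [BB24, Conjecture 2].*

### Sharpness and scope

Let $F$ be a field of rank $1$.

- If $\operatorname{char}F\ne2$, give $F^m\oplus\Lambda^2F^m$ the product $(v,\omega)(v',\omega')=(v+v',\omega+\omega'+v\wedge v')$. The group $\mathrm{Hom}(F^m,\Lambda^2F^m)\rtimes\mathrm{GL}_m(F)$ is generically sharply $m$-transitive on it. So Theorem A is sharp for all $m\ge2$.
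- The group $\mathrm{GL}_{m^2-1}(F)\otimes\mathrm{SL}_m(F)$ is generically $m$-transitive in rank $m^3-m$. Indeed, a generic tuple is determined up to the first factor by a line in $F^m\otimes F^m$, and $\mathrm{SL}_m(F)$ has a dense orbit on these lines. So the bound in B(2) is sharp.
- For any rational module $M$, the group $\mathrm{Hom}(F^m,M)\rtimes\mathrm{GL}_m(F)$ is generically $m$-transitive on $F^m\oplus M$. This is why Theorem B assumes irreducibility. For reducible $V$ it describes the irreducible quotients.

I do not know whether the bound in B(1) can be raised to $m^3-m$. Theorem B does not treat $m\le4$.

## 2. Preliminaries

We work in a saturated elementary extension. We use freely the basic theory in [BN], including Zilber's field and indecomposability theorems, Clifford's theorem, lifting of torsion, and Sylow $2$-theory. We write $d(X)$ for the definable hull of $X$, and $\mathcal E(X)$ for the ring of endomorphisms generated by $X$.

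Generic $m$-transitivity passes to $G^\circ$ and to quotients of $V$. All generic $m$-tuples are conjugate under $G$. An $m$-tuple interalgebraic with a generic one is generic.

We need the following known results.

**(F1)** [BN] An infinite definable division ring is an algebraically closed field. It has no proper infinite definable subfield and no nontrivial definable group of automorphisms. In characteristic $0$ it has no proper nontrivial definable additive subgroup. In positive characteristic, every infinite definable multiplicative subgroup contains a nontrivial $\ell$-torus for some prime $\ell$ (Wagner; see [ABC]).

**(F2)** [BC] In a connected group, the definable hull of a generic element contains a maximal $\ell$-torus. If the group has no infinite elementary abelian $2$-subgroup, then a $2$-element centralising a maximal $2$-torus lies in it.

**(F3)** [ABC, Proposition X.2] If $H$ is connected and has no nontrivial $2$-torus, then $O_2(H)$ is definable, connected, nilpotent and of bounded exponent. Moreover, $H/O_2(H)$ is a central product of a connected group without involutions and of quasisimple algebraic groups in characteristic $2$.

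**(F4)** An irreducible module for a connected group is linear if it has characteristic $0$ (Loveys–Wagner [BN, Theorem A.20]). The same holds if it has characteristic $p$ and the group is algebraic over an algebraically closed field of characteristic $p$ [Bo].

**(F5)** A simple definable subgroup of $\mathrm{GL}_k(F)$ that is infinite, with $\operatorname{char}F>0$, is isomorphic to an algebraic group over $F$ [Po]. An abstract homomorphism with dense image, from a simple algebraic group to an adjoint one, is a field embedding followed by an isogeny [BT].

**(F6)** For $p$ odd and $m\ge5$, if $\mathrm{PSL}_m(p)$ is a section of $\mathrm{GL}_k(2)$ then $k\ge p^{m-1}-1$. By [FT], passing to a finite extension does not lower the minimal projective degree in characteristic $2$, and [LS] bounds that degree.

**(F7)** [Lü] A simple irreducible algebraic subgroup of $\mathrm{SL}_a$ of dimension at least $4a$ is $\mathrm{SL}_a$, $\mathrm{Sp}_a$ or $\mathrm{SO}_a$.

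The lemmas in this section are variants of standard arguments.

**Lemma 2.1.** *Let $V$ be abelian of prime exponent $p$, and let $A$ be a definable divisible abelian group acting on it. Then $\mathcal E(A)$ is definable and $V=C_V(A)\oplus[V,A]$. On $[V,A]$, the ring $\mathcal E(A)$ induces a product of at most $n$ algebraically closed fields.*

*Proof.* Take a series of connected submodules with $A$-minimal factors. By Zilber's theorem, on each factor $A$ generates either $\mathbb F_p$, acting trivially, or a definable algebraically closed field whose elements are bounded sums of elements of $A$.

Let $I$ be the ideal killing all factors, so $I^n=0$. Since $A$ is $p$-divisible, any $r\in I$ equals $s^{p^n}$ for some $s\in\mathcal E(A)$. Then $s\in I$, so $r=0$. Thus $\mathcal E(A)$ is a subdirect product of these fields, hence the direct product of some of them. ∎

**Lemma 2.2.** (a) *Let $R$ be a definable ring of endomorphisms of an abelian group $U\ne0$, normalised by a definable group $H$ of automorphisms. Suppose that $U$ has no nonzero finite $R$-submodule and no proper nonzero definable $(R,H)$-invariant subgroup. Then a definable algebraically closed field acts on $U$, commuting with $R$ and $H$.*

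(b) *Let $G$ be connected, faithful and irreducible on $V$, of characteristic $p>0$. Let $G_0\ne1$ be a definable connected normal subgroup. Suppose that some infinite connected definable $W\le V$ has the same annihilator in $\mathcal E(G_0)$ as one of its finite subsets. Then $V$ is linear.*

*Proof.* (a) Cyclic submodules are definable, so $U$ has a simple $R$-submodule. By rank, $U$ is a finite direct sum of $H$-conjugates of it. By the chain condition on annihilators, $R$ embeds in some $U^k$ as a module, so $R$ is semisimple Artinian.

By Wedderburn's theorem and (F1), the centre of $R$ is a product of algebraically closed fields. The group $H$ permutes them transitively, and the stabiliser of each acts trivially on it. The $H$-fixed elements of the centre form the required field.

(b) The module $V$ is a finite sum of $G$-conjugates of $W$. So some $\bar v\in V^k$ has zero annihilator in $\mathcal E(G_0)$. By indecomposability, the elements $(g-1)\bar v$, $g\in G_0$, generate a subgroup in boundedly many steps. Hence $\mathcal E(G_0)$ is definable. It has no nonzero finite submodule, since $C_V(G_0)=0$. Apply (a). ∎

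**Lemma 2.3** (cf. [BB24]). *Let $G$ be connected, faithful and irreducible on $V$, of characteristic $2$. If $G$ has an involution, then $V$ is linear.*

*Proof.* By Lemma 2.1, $G$ has no nontrivial $2$-torus. By irreducibility, $O_2(G)=1$. So (F3) gives a quasisimple algebraic normal subgroup $G_0$. An irreducible $G_0$-submodule $W$ is linear by (F4). Apply Lemma 2.2(b) to a basis of $W$. ∎

**Lemma 2.4.** *Let $H$ be an adjoint simple algebraic group over an infinite definable field $F$. Let $\Gamma\le H(F)$ be definable and Zariski dense. If $\operatorname{char}F=0$, assume that $\Gamma$ has a connected, solvable, nonabelian definable section. Then $\Gamma=H(F)$.*

*Proof.* First let $\operatorname{char}F>0$. Nontrivial normal subgroups of a dense group are dense, so any two of them meet nontrivially. Hence a minimal nontrivial definable normal subgroup $Q$ of $\Gamma$ is simple and dense. By (F5), $Q$ is conjugate to $H(k)$ for an algebraically closed subfield $k$. Intersecting with a root subgroup shows that $k$ is definable, so $k=F$.

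Now let $\operatorname{char}F=0$. We use a Frattini argument in the style of [Mu]. Write the section as $M/K$, where we may take $M$ and $K$ connected. The regular elements of the Zariski closure $\overline K$ form a dense open set, and each lies in a unique Cartan subgroup.

Let $C$ be a Cartan subgroup of $\overline K$ containing a regular element of $K$. The regular elements of $C\cap K$ have full rank in $C\cap K$, because finitely many translates of them cover it. As $N_K(C)/(C\cap K)$ is finite, their $K$-conjugates form a generic subset of $K$. So all such $C$ are $K$-conjugate, and $M=K\,N_M(C)^\circ$.

The group $N_M(C)^\circ$ is solvable and nonabelian, so it contains a nontrivial unipotent element. By (F1), $\Gamma$ contains the one-parameter group through that element. Its $\Gamma$-conjugates generate a closed normal subgroup of $H(F)$, which is all of $H(F)$. ∎

## 3. Proof of Theorem A

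**Lemma 3.1.** *If $G$ is generically transitive on $V$, then $V$ contains no nontrivial $\ell$-torus, for any prime $\ell$.*

*Proof.* Suppose otherwise, and let $v$ be generic. By (F2), $d(v)^\circ$ contains an element $t$ of finite order $k>|d(v):d(v)^\circ|$. Since $(vt)^k=v^k$ and $d(v^k)\ge d(v)^\circ$, we have $d(vt)=d(v)$. This group has finitely many elements of order $k$, so $v$ and $vt$ are interalgebraic.

Hence $g(v)=vt$ for some $g\in G$. This $g$ stabilises $d(v)$ and fixes $v^k$, so it centralises $d(v)^\circ$. The homomorphism $y\mapsto y^{-1}g(y)$ on $d(v)$ factors through $d(v)/d(v)^\circ$ and has $t$ in its image. This contradicts the choice of $k$. ∎

Part (b) of the next lemma is the analogue of the Brauer–Wielandt formula.

**Lemma 3.2.** *Let $W$ be a connected group without involutions, and $E$ a finite elementary abelian $2$-group acting on it.*

(a) *The centraliser in $W$ of any finite $2$-group of definable automorphisms is connected.*

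(b) *For a character $\chi\neq1$ of $E$, put $r_\chi=\operatorname{rk}C_W(\ker\chi)-\operatorname{rk}C_W(E)$. Then $\operatorname{rk}W=\operatorname{rk}C_W(E)+\sum_{\chi\ne1}r_\chi$.*

(c) *If $E=\langle i,j\rangle$ is a four-group and $C_W(ij)=C_W(E)$, then every element inverted by $i$ commutes with every element inverted by $j$.*

*Proof.* The group $W$ is uniquely $2$-divisible. So for an involution $i$ acting on $W$, multiplication $C_W(i)\times\{w:w^i=w^{-1}\}\to W$ is bijective. This gives (a) by induction. It also shows that the set $I_i$ of involutions in the coset $Wi$ is $i^W$.

Let $\{1,i,j,k\}\le E$ be a four-group. For $i'\in I_i$, the group $d(i'j)$ contains a unique involution $k'$. It lies in $I_k$ and commutes with $i'$ and $j$. It is the only such element, since any other would commute with $k'$, and commuting elements of $I_k$ are equal.

Thus $i'\mapsto k'$ is a definable $C_W(j)$-equivariant map from $I_i$ onto $k^{C_W(j)}$. Its fibre over $k$ is $i^{C_W(k)}$. Counting ranks gives
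$$\operatorname{rk}W=\operatorname{rk}C_W(i)+\operatorname{rk}C_W(j)+\operatorname{rk}C_W(k)-2\operatorname{rk}C_W(i,j).$$
Now (b) follows by induction on $|E|$.

In (c), the fibre over $k$ is $\{i\}$. So $I_i=i^{C_W(j)}$ centralises $j$, and hence centralises $I_j$. An element inverted by $i$ is a product of two elements of $I_i$, and likewise for $j$. ∎

*Proof of Theorem A.* We may assume that $G$ is connected and $m\ge2$. Let $(v_1,\dots,v_m)$ be generic. Since $V$ is connected and nonabelian, no two $v_i$ commute.

**Case 1: $V$ has no involutions.** We use the sign changes of [BB18, BB22]. Let $D$ be the stabiliser of all the sets $\{v_i,v_i^{-1}\}$, and $K$ the stabiliser of all the $v_i$. Then $D/K\cong(\mathbb Z/2)^m$.

Let $P$ be a Sylow $2$-subgroup of $D$. Put $W=C_V(P\cap K)$ and $E=P/(P\cap K)=\langle e_1,\dots,e_m\rangle$, where $e_i$ inverts $v_i$ and fixes the other $v_j$. As $P$ is locally finite, Lemma 3.2(a) and the chain condition show that $C_W(E')$ is connected for every $E'\le E$.

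Let $\chi_i$ be the character by which $E$ acts on $v_i$. Then $r_{\chi_i}\ge1$. Also $r_{\chi_i\chi_j}\ge1$ for $i\ne j$: otherwise Lemma 3.2(c), applied to $C_W(e_k:k\ne i,j)$, would make $v_i$ and $v_j$ commute. By Lemma 3.2(b), $n\ge m+\binom m2$.

**Case 2: the general case.** Lemma 3.1 applies to $V$ and to its $G$-invariant quotients. So by (F3), $V/O_2(V)$ has no involutions. By Case 1 we may assume that it is abelian, so $V'\le O_2(V)$.

Suppose $V$ acted nontrivially on a $V$-minimal section of $V'$. By Zilber's theorem and (F1), a definable quotient of $V/V'$ would contain a nontrivial $\ell$-torus. Then so would $V/V'$, contrary to Lemma 3.1. Hence $V$ is nilpotent.

Passing to a quotient, we may assume that $V'$ is central, $G$-minimal and of exponent $2$. By [BB24], $\operatorname{rk}V/V'\ge m$. It remains to show $\operatorname{rk}V'\ge\binom m2$, which is clear if $m=2$.

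Let $m\ge3$ and $M=\langle[v_i,v_j]\rangle$. Nielsen transformations preserve genericity. So the stabiliser of $M$ contains elements inducing $\mathrm{GL}_m(2)$ on it, and $M$ is a nonzero quotient of the absolutely irreducible module $\Lambda^2\mathbb F_2^m$.

In particular $C_{V'}(G)$ is finite. Factoring it out, we may assume that $V'$ is irreducible. The group induced by $G$ on $V'$ has an involution, so $V'$ is linear over some $F$ by Lemma 2.3. By absolute irreducibility, the $F$-span of $M$ has dimension $\binom m2$. ∎

## 4. Proof of Theorem C

In this section $V$ has odd characteristic $p$. Call an endomorphism $x$ *quadratic* if $x^2=0$ and $1+x\in G$.

For quadratic $x,y$, the element $\tau=xy+yx$ commutes with both, as in the classical theory of quadratic pairs. The ring generated by $x,y$ is spanned over $\mathbb F_p[\tau]$ by $1,x,y,xy$. So $\langle1+x,1+y\rangle$ is infinite exactly when $\tau$ is transcendental over $\mathbb F_p$. We then call the pair $(x,y)$ *transcendental*.

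Write $u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}$ and $l(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}$.

**Lemma 4.1.** *Let $B$ be a definable commutative Artinian ring of characteristic $p$ with infinite residue fields. Suppose that $\tau\in B$ lies in no proper definable subring. Then any definable $\Gamma\le\mathrm{SL}_2(B)$ containing $u(1)$ and $l(\tau)$ equals $\mathrm{SL}_2(B)$.*

*Proof.* The hypothesis passes to quotients of $B$. So the residues of $\tau$ are transcendental, and $\tau$ is a unit. The units of $B$ are squares, and they span $B$ additively. We argue by induction on the length of $B$.

If $B$ is a field, then $\Gamma$ is infinite and irreducible and has a unipotent element of odd order. So it is Zariski dense. Lemma 2.4 and the perfectness of $\mathrm{SL}_2(B)$ give the result.

Otherwise, let $\mathfrak a$ be a minimal ideal and $\bar B=B/\mathfrak a$. Let $A$ be the kernel of $\mathrm{SL}_2(B)\to\mathrm{SL}_2(\bar B)$. By induction, $\Gamma$ maps onto $\mathrm{SL}_2(\bar B)$, and onto $\mathrm{SL}_2(K)$ for each residue field $K$.

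If $\mathfrak a^2=0$, then $A$ is an adjoint module $\mathfrak{sl}_2(K)$, which has no proper nonzero invariant additive subgroup. Otherwise $A$ is a direct factor $\mathrm{SL}_2(K)$. So either $A\le\Gamma$, and we are done, or $\Gamma\cap A$ is central of order at most $2$. Assume the latter.

Each $u(\bar b)$ then has a unique lift to a $p$-element of $\Gamma$, and these lifts form an abelian group containing $u(1)$. A $p$-element of $\mathrm{SL}_2(B)$ commuting with $u(1)$ has the form $u(b)$. So the lifts are $u(s(\bar b))$ for an additive section $s:\bar B\to B$ with $s(1)=1$. Similarly, the elements $l(\bar b)$ lift to $l(s'(\bar b))$ for an additive section $s'$ with $s'(\bar\tau)=\tau$.

A lift of $\operatorname{diag}(\bar a,\bar a^{-1})$ normalises both groups of lifts, so it has the form $\operatorname{diag}(a,a^{-1})$. Hence
$$s(\bar a^2\bar b)=a^2s(\bar b),\qquad s'(\bar a^2\bar b)=a^2s'(\bar b).$$
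It follows that $s$ is a ring homomorphism and that $s'=cs$, where $c=s'(1)$.

The element $u(1)l(-c)u(1)$ lifts a Weyl element, so it conjugates $u(1)$ to a lower unitriangular matrix. Its upper left entry $1-c$ must therefore vanish. Thus $s'=s$, and $\tau$ lies in the proper definable subring $s(\bar B)$. This is a contradiction. ∎

Let $G_0$ be the subgroup generated by all definable connected subgroups $1+X\le G$, where $X$ is an additive group of endomorphisms with $XX=0$. It is definable, connected and normal in $G$.

**Lemma 4.2.** *Let $(x,y)$ be transcendental. There are an idempotent $e\ne0$ commuting with $x$ and $y$, and a definable commutative Artinian ring $B$ of endomorphisms of $eV$ with infinite residue fields, with the following properties.*

- *The element $e\tau$ is a unit of $B$, and all its residues are transcendental.*
- *The ring generated by $B,ex,ey$ is $M_2(B)$, with $ex=E_{12}$ and $ey=\tau E_{21}$.*
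- *The group $\mathrm{SL}_2(B)$, acting trivially on $(1-e)V$, is contained in $G_0$.*

*Proof.* Put $t=(1+x)(1+y)$, so that $\tau=t+t^{-1}-2$. The ring $\mathcal E(d(t))$ is a finitely generated module over $\mathcal E(d(t)^\circ)$, so it is definable by Lemma 2.1. Let $B_1$ be its smallest definable subring containing $\tau$. Then $B_1$ commutes with $x$ and $y$.

By the chain condition, $B_1$ is a finite product of local rings with nil maximal ideals. In a factor where the residue of $\tau$ is algebraic, $\tau$ itself is algebraic, so that factor is finite. The other factors have infinite residue fields, and hence have finite length and are connected. Let $B$ be their product and $e$ its identity. As $\tau$ is transcendental, $e\neq 0$.

On $eV$, the elements $x$ and $\tau^{-1}y$ generate a system of $2\times2$ matrix units. On $(1-e)V$, the elements $1+x$ and $1+y$ generate a finite group $\Phi$. By Lemma 4.1, $G\cap(\mathrm{SL}_2(B)\times\Phi)$ projects onto $\mathrm{SL}_2(B)$. The latter is generated by the connected groups $u(B)$ and $l(B)$. So $\mathrm{SL}_2(B)\times1\le G_0$. ∎

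**Lemma 4.3.** *Let $J$ be a definable additive group of endomorphisms of an abelian group $U$, closed under squaring. Suppose that $J$ contains a definable algebraically closed field $K\ni\mathrm{id}_U$ of characteristic $p$. Then the ring $R$ generated by $J$ has finite left dimension over $K$. In particular, $R$ is definable.*

*Proof.* The group $J$ is closed under $(c,c')\mapsto cc'+c'c$. Hence it is closed under $c\mapsto\lambda c\mu+\mu c\lambda$ for $\lambda,\mu\in K$. By the chain condition and (F1), there is a finite subfield $\mathbb F_q\subset K$ with $C_J(\mathbb F_q)=C_J(K)$.

For $c\in J$, put $c_0=-\sum_{\mu\in\mathbb F_q^*}\mu c\mu^{-1}$. Then $c_0\in C_J(K)$, so $Kc_0\subseteq J$. Moreover, for $\lambda\in K$,
$$c-c_0=\sum_\mu(\mu c-c\mu)\mu^{-1},\qquad \lambda(\mu c-c\mu)=(\lambda\mu c+c\lambda\mu)-(\lambda c+c\lambda)\mu .$$
So the left $K$-span $KJ$ lies in the definable group $\sum_\mu J\mu$. It therefore has a finite basis $c_1,\dots,c_d\in J$.

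Since $JK\subseteq KJ$, the monomials in the $c_i$ span $R$ on the left. Modulo the span of shorter monomials, the $c_i$ anticommute and have square zero. So the monomials of length at most $d$ span $R$. ∎

The next lemma is our substitute for Zariski density.

**Lemma 4.4.** *Let $\varphi(g)$ be a sum of products of $g$, $g^{-1}$ and fixed endomorphisms. Let $Y$ be any additive group of endomorphisms. If $\varphi(g)\in Y$ for all generic $g\in G_0$, then $\varphi(g)\in Y$ for all $g\in G_0$.*

*Proof.* Finitely many of the groups $1+X$ generate $G_0$. Work over a small model defining them. Among products of independent generic elements of these groups, choose $g$ of maximal rank.

Let $h$ be generic over $g$ in one of the groups. By maximality, $gh$ is independent of $h$. The type of $gh$ is invariant under right translation by that group, so it equals the type of $g=(gh)h^{-1}$. Thus the type of $g$ is $G_0$-invariant, and $g$ is generic in $G_0$.

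Appending further factors, and using indecomposability, we get a surjection
$$\pi:X_1\times\dots\times X_k\to G_0,\qquad (x_i)\mapsto\prod(1+x_i),$$
which sends generic points to generic points.

The map $\varphi\pi$ is polynomial, so its $d$-fold finite differences vanish for some $d$. Given any point $\xi$, take independent generic points $\xi_1,\dots,\xi_d$ over $\xi$. Then $\varphi\pi(\xi)$ is a signed sum of the values at the points $\xi+\sum_{i\in I}\xi_i$ with $I\ne\emptyset$. All these points are generic. ∎

*Proof of Theorem C.* Among all transcendental pairs, choose $(x,y_0)$ with $\operatorname{rk}xV$ minimal. Put $U=xV$.

Let $(x,y)$ be any transcendental pair, with ring $B$ as in Lemma 4.2. For each primitive idempotent $e'$ of $B$, the pair $(e'x,e'y)$ consists of quadratic elements and is transcendental. By minimality, $x=e'x$. Thus $B$ is local and $x=ex$. If $y$ is conjugate to $x$, comparing ranks also gives $y=ey$.

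Define
$$J=\{c\in\operatorname{End}(U):1+cx\in G_0\}.$$
This is a definable additive group. It contains $B|_U$ for each of the rings $B$ above. Let $B_0$ be the ring attached to $(x,y_0)$. For large $k$, the $p^k$-th powers in $B_0$ form a definable algebraically closed field $K$, which we regard as contained in $J$.

**Step 1. For generic $g\in G_0$, the pair $(x,gxg^{-1})$ is transcendental.** Otherwise one nonzero polynomial over $\mathbb F_p$ would kill the corresponding $\tau$ for generic $g$, and so for all $g\in G_0$ by Lemma 4.4. But for $g=l(\lambda)\in\mathrm{SL}_2(B_0)$, this $\tau$ acts on $U$ as $-\lambda^2$, and $\lambda\in K$ is arbitrary.

**Step 2. $J$ is closed under squaring.** For generic $g$ and $y=gxg^{-1}$, we have $xyx=\tau x\in Jx$. By Lemma 4.4, $xgxg^{-1}x\in Jx$ for all $g\in G_0$.

Let $c\in J$. Let $z$ be the conjugate of $cx$ by the Weyl element of $\mathrm{SL}_2(B_0)$. Then $z^2=0$, $1\pm z\in G_0$ and $xzx=-cx$. Take $g=1+z$ and $g=1-z$ and add the results. This gives $-2xzxzx=-2c^2x\in Jx$, so $c^2\in J$.

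**Step 3. A field on a subgroup of $U$.** By Lemma 4.3, the ring $R$ generated by $J$ is definable and finite-dimensional over $K$. Let $N$ be the stabiliser in $G_0$ of both $U$ and $\ker x$.

For $\nu\in N$ we have $\nu x\nu^{-1}=\beta x$ with $\beta\in J$ bijective. By finite dimension, $\beta^{-1}\in R$. Conjugating $cx$ by $\nu$ shows that $(\nu c\nu^{-1})\beta\in J$ for $c\in J$. Hence $N$ normalises $R$.

Let $U_0\le U$ be a minimal nonzero definable $(R,N)$-invariant subgroup. By Lemma 2.2(a), a definable algebraically closed field $F$ acts on $U_0$, commuting with $R$ and $N$.

**Step 4. For every $g\in G_0$, the map $xg$ restricts to an $F$-linear endomorphism of $U_0$.** By Lemma 4.4 we may take $g$ generic. Put $y=gxg^{-1}$, and let $B$ and $\tau$ be attached to $(x,y)$. The element
$$w=\begin{pmatrix}0&\tau^{-1}\\-\tau&0\end{pmatrix}\in\mathrm{SL}_2(B)$$
sends $xV$ to $yV$ and $\ker x$ to $\ker y$, as does $g$. So $g=w\nu$ with $\nu\in N$. Then $xg|_U=-\tau\nu|_U$. Since $\tau|_U\in J$, the claim follows.

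**Step 5. Conclusion.** Let $V^\perp=\{v:xgv=0\text{ for all }g\in G_0\}$. By Clifford's theorem, $V=V^\perp\oplus V_1$ for some $G_0$-submodule $V_1$. Since $x\in\mathcal E(G_0)$ kills $V^\perp$, we have $U\le V_1$.

Suppose that $\rho\in\mathcal E(G_0)$ kills an $F$-basis of $U_0$. By Step 4, $xg\rho$ kills $U_0$ for every $g\in G_0$. So $\rho U_0\le V^\perp\cap V_1=0$. By Lemma 2.2(b), $V$ is linear. ∎

## 5. Finding quadratic elements

**Proposition 5.1.** *Under hypothesis (1) of Theorem B, $G$ contains a transcendental pair.*

*Proof.* Let $(v_1,\dots,v_m)$ be generic, and put $M=\langle v_1,\dots,v_m\rangle\cong\mathbb F_p^m$. Let $N$ and $K$ be the setwise and pointwise stabilisers of $M$. Every basis of $M$ is generic, so $N/K=\mathrm{GL}(M)$.

By weight decomposition, elementary abelian $2$-subgroups of $G$ have order at most $2^n$. So if $P$ is a Sylow $2$-subgroup of $G$, then $S=P^\circ$ is a $2$-torus of Prüfer rank at most $n$. By (F2), $C_P(S)=S$.

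By Lemma 2.1 and (F1), the group induced on any $2$-torus by its normaliser permutes at most $n$ fields faithfully. Hence $|P/S|<2^n$. So every elementary abelian section of $P$ has rank less than $2n$.

**Step 1. Making the $2$-elements of $K$ central.** Let $S_0$ be a Sylow $2$-subgroup of $K$. By the Frattini argument, $Y=N_N(S_0)$ maps onto $\mathrm{GL}(M)$.

Let $Y_1$ be the kernel of the action of $Y$ on $\Omega_1(S_0^\circ)$ and on the Frattini quotient of $S_0/S_0^\circ$. Both have rank less than $2n<p^{m-1}-1$. By (F6), the image of $Y_1$ contains $\mathrm{SL}(M)$.

The group $Y_1$ induces finite $2$-groups on $S_0^\circ$ and on $S_0/S_0^\circ$. So $Y_1/C_Y(S_0)$ is solvable. As $\mathrm{SL}(M)$ is perfect, the definable group
$$C=\{g\in C_N(S_0):g|_M\in\mathrm{SL}(M)\}$$
maps onto $\mathrm{SL}(M)$. The group $Z=Z(S_0)$ is central in $C$ and contains every $2$-element of $C\cap K$.

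For a $2$-subgroup $Q\le\mathrm{SL}(M)$, call a Sylow $2$-subgroup $\tilde Q$ of its preimage in $C$ a *lift* of $Q$. Then $\tilde Q/Z\cong Q$, and all lifts are conjugate under $C\cap K$. So $N_C(\tilde Q)$ maps onto $N_{\mathrm{SL}(M)}(Q)$. The preimage in $\tilde Q$ of a subgroup of $Q$ is a lift of that subgroup.

Let $e_i$ be the $i$-th sign change of $M$. Let $\bar E=\langle e_ie_j\rangle$, and fix a lift $\tilde E$ of $\bar E$.

**Step 2. $\tilde E$ is abelian.** For commuting $2$-elements $s,t\in\mathrm{SL}(M)$, let $c(s,t)\in Z$ be the commutator of preimages of $s$ and $t$ in a lift of $\langle s,t\rangle$. This is well defined and invariant under conjugation.

Let $s=e_1e_2$ and $H=\{\operatorname{diag}(h,\det h^{-1},1,\dots,1):h\in\mathrm{GL}_2(p)\}$. Then $s$ is central in $H$. Let $r$ generate the Sylow $2$-subgroup of $\mathbb F_{p^2}^*\le H$, and let $Q\ni r$ be a Sylow $2$-subgroup of $H$.

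The homomorphism $c(s,\cdot):Q\to Z$ takes equal values on $H$-conjugate elements. By the focal subgroup theorem, it kills $Q\cap\mathrm{SL}_2(p)$. It also kills $r$, since $s\in\langle r\rangle$. The norm map is onto, so $Q=(Q\cap\mathrm{SL}_2(p))\langle r\rangle$.

Thus $c(s,\cdot)$ is trivial on all $2$-elements of $H$. In particular $c(e_1e_2,e_2e_3)=1$. By conjugation, $c(e_1e_i,e_1e_j)=1$ for all $i,j$, so $\tilde E$ is abelian.

**Step 3. A canonical complement.** Let $Y^*$ consist of the elements of $N_C(\tilde E)$ that induce signed permutations of the $v_i$. If $y\in Y^*\cap K$, then $y^2$ centralises $\tilde E$, because $y$ is trivial on $Z$ and on $\bar E$. By lifting of torsion, $d(y)\le Z\,d(y^2)$, so $y$ centralises $\tilde E$. Hence $Y^*$ acts on $\tilde E$ through $\mathrm{Sym}(m)$.

For a $3$-cycle $\sigma=(ijk)$, the group $[\tilde E,\sigma]$ maps isomorphically onto $\langle e_ie_j,e_je_k\rangle$. Let $\varepsilon_{ij}^k$ be its element over $e_ie_j$.

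For distinct $i,j,k,l$, the product $z=\varepsilon_{ij}^k\varepsilon_{ij}^l$ lies in $Z$. It is therefore fixed by $\mathrm{Sym}(m)$, and so is independent of the indices. As $m\ge5$, three upper indices are available, which gives $z^2=z$ and $z=1$.

So $\varepsilon_{ij}=\varepsilon_{ij}^k$ does not depend on $k$, and $\varepsilon_{ij}\varepsilon_{jk}=\varepsilon_{ik}$. The group $E=\langle\varepsilon_{ij}\rangle$ is normalised by $Y^*$, and $\tilde E=Z\times E$.

**Step 4. Weights.** The weight spaces of $E$ on $V$ are connected, so at most $n$ of them are nonzero. They are permuted by $\mathrm{Sym}(m)$.

Characters of $E$ correspond to subsets of $\{1,\dots,m\}$ modulo complementation. The $m$ singleton characters $\chi_i$ occur, on the vectors $v_i$. Every other nontrivial orbit has at least $\binom m2$ elements, apart from one orbit of size $10$ when $m=6$. Our bound on $n$ excludes all these orbits. Hence
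$$V=V_0\oplus V_1\oplus\dots\oplus V_m,$$
where $V_i$ has weight $\chi_i$ and $\chi_0=1$. Since $m\ge5$, a product $\chi_i\chi_j$ with $i\ne j$ determines the pair $\{i,j\}\subseteq\{0,\dots,m\}$.

**Step 5. For each $j\ge2$, some $w_j\in G$ interchanges $V_1$ and $V_j$ and fixes the other $V_k$ pointwise.** Let $L$ be the group of elements of $C$ that preserve $V_1+V_j$ and fix the other $V_k$ pointwise. Let $E'=\ker\chi_1\chi_j$. Its weight spaces are $V_1+V_j$ and the other $V_k$.

An elementary transvection of $\langle v_1,v_j\rangle$, extended by the identity on the other $v_k$, is induced by some $y\in N_C(ZE')$. Then $y^2$ centralises $ZE'$. So for $k\ne1,j$, the commutator $[y^2,\varepsilon_{1k}]$ lies in $L$ and induces a nontrivial power of that transvection. Hence $L$ induces $\mathrm{SL}_2(p)$ on $\langle v_1,v_j\rangle$.

Choose $w\in L$ with $wv_1=v_j$ and $wv_j=-v_1$. Then $wEw^{-1}$ lies in the definable group $D=(L\cap K)E$, which has $(Z\cap D)E$ as a Sylow $2$-subgroup. After multiplying $w$ by an element of $L\cap K$, we have $wEw^{-1}\le ZE$. Now $w\in Y^*$ induces the transposition $(1\,j)$, and we take $w_j=w$.

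**Step 6. A torus of rotations.** Let $\bar E_1$ be the group of even sign changes for the basis $v_1+v_2,v_1-v_2,v_3,\dots,v_m$. It is conjugate to $\bar E$ in $\mathrm{SL}(M)$, and $\langle\bar E,\bar E_1\rangle$ is a nonabelian $2$-group.

A lift of this $2$-group contains two conjugates of $E$ that do not commute. Put the lift inside a Sylow $2$-subgroup $P$ of $G$. Since $C_P(P^\circ)=P^\circ$, one of the two conjugates acts nontrivially on $P^\circ$.

After conjugating, $E$ acts nontrivially on a $2$-torus. Take the definable hull of a subtorus of nontrivial weight. This gives a definable divisible abelian group $A\ne1$ and a character $\chi\ne1$ with
$$\varepsilon a\varepsilon=a^{\chi(\varepsilon)}\qquad(a\in A,\ \varepsilon\in E).$$

Each $a-a^{-1}$ sends weight $\psi$ to weight $\psi\chi$. As $A$ is $2$-divisible, it is trivial on the $\psi$-space whenever the $\psi\chi$-space is zero. By Step 4, after renumbering, $\chi=\chi_1\chi_h$ with $h\in\{0,m\}$. Moreover, $A$ preserves $V_1\oplus V_h$ and is trivial on the other $V_k$.

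Let $\mathcal A$ be the product of fields that $A$ generates on $[V,A]$. The involution $\varepsilon=\varepsilon_{12}$ inverts $A$. By (F1) it cannot stabilise one of these fields, so it permutes them in pairs.

Its fixed ring $B=\prod K_i$ is thus a product of definable algebraically closed fields. We have $\mathcal A=B\oplus B\iota$, where $\iota^2=-1$ and $\varepsilon\iota\varepsilon=-\iota$. Put $U=[V,A]\cap V_h$. Then $[V,A]=U\oplus\iota U$ and $\iota U\le V_1$. Each $a\in A$ acts there as $c+s\iota$, with $c,s\in B$ and $c^2+s^2=1$.

**Step 7. An orthogonal group.** Identify
$$W=U\oplus\iota U\oplus w_2\iota U\oplus w_3\iota U\oplus w_4\iota U$$
with $U^5$. The groups $A$ and $w_jAw_j^{-1}$, for $j=2,3,4$, fix pointwise a common complement to $W$ in $V$. On $W$ they act by rotations over $B$ in the four coordinate planes containing the first axis. So they generate a definable subgroup $\Gamma$ of $\mathrm{SO}_5(B)=\prod\mathrm{SO}_5(K_i)$.

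In each factor, the images of the four groups are dense in the corresponding copies of $\mathrm{SO}_2$. The Lie algebras of these copies generate $\mathfrak{so}_5$. By Lemma 2.4, $\Gamma$ maps onto each simple group $\mathrm{SO}_5(K_i)$.

A minimal normal subgroup $\Gamma_0$ of $\Gamma$ therefore maps to each factor either trivially or isomorphically. By (F5), and since $p$ is odd, the resulting isomorphisms between factors are field isomorphisms followed by inner automorphisms. They preserve the condition $(g-1)^2=0$.

Take a factor on which $\Gamma_0$ is nontrivial. It contains $\mathrm{SL}_2(K_i)$, acting as the sum of the natural module, its dual and a trivial module. For $\theta\in K_i$ transcendental, the preimages in $\Gamma_0$ of $u(1)$ and $l(\theta)$ satisfy $(g-1)^2=0$ on $V$ and generate an infinite group. ∎

## 6. Proofs of Theorem B and Corollary D

*Proof of Theorem B.* The module $V$ is linear. In odd characteristic this follows from Proposition 5.1 and Theorem C. In characteristic $0$ it is (F4). In characteristic $2$ it follows from Lemma 2.3, since $G$ has the definable section $\mathrm{GL}_m(2)$.

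Write $V=F^d$, so that $d\le n<m^3-m$.

**The Zariski closure.** The closure $\overline G$ is connected and irreducible, so it is reductive with scalar centre. It has a dense orbit on $V^m$, so $\dim\overline G\ge md$.

Write $V$ as a tensor product of irreducible modules for the simple factors of $\overline G$, of dimensions $d_1\ge d_2\ge\dots\ge2$. Put $a=d_1$ and $b=d/a$. Let $\overline G_1\le\mathrm{SL}_a$ be the first factor. Then
$$\dim\overline G\le\dim\overline G_1+1+\sum_{i\ge2}(d_i^2-1)\le\dim\overline G_1+d.$$
Hence $\dim\overline G_1\ge(m-1)ab$. In particular $a>(m-1)b$, and (F7) applies to $\overline G_1$.

Identify $V^m$ with the space of $a\times mb$ matrices. Suppose that $\overline G_1$ is symplectic or orthogonal. The Gram matrices of the dense orbit lie in one $\mathrm{GL}_b$-orbit, so the Gram map has image of dimension at most $b^2$. But for $k=(m-1)b<a$, every $k\times k$ matrix of the appropriate type, alternating or symmetric, is the Gram matrix of $k$ vectors. Since $\binom k2>b^2$, this is impossible. So $\overline G_1=\mathrm{SL}_a$.

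Suppose that $a<mb$. Taking kernels, as in the classical castling transform, shows that $\mathrm{PGL}_b$ has a dense orbit on a Grassmannian of dimension $a(mb-a)$. Thus
$$(m-1)b<a\le a(mb-a)\le b^2-1,$$
so $b\ge m$. If $b=m$, then $a=m^2-1$ and $d=m^3-m$. If $b>m$, then $d>(m-1)(m+1)^2$. Both are excluded, so $a\ge mb$.

**The group $G$.** The image $G^*$ of $G$ in $\mathrm{PGL}_a(F)$ is definable and dense. We check the extra hypothesis of Lemma 2.4.

Let $M$ be the $F$-span of a generic tuple. The group $\mathrm{GL}_m(F)$ acts on $V^m$, commuting with $G$, so it preserves the generic orbit. Hence the stabiliser $N$ of $M$ induces $\mathrm{GL}(M)$.

The columns of a generic $a\times mb$ matrix are independent. So the normal subgroup $N\cap(1\otimes\mathrm{GL}_b)$ of $N$ acts diagonally on $M$, hence by scalars. Thus $\mathrm{PGL}_m(F)$ is a definable section of $G^*$. By Lemma 2.4, $G^*=\mathrm{PGL}_a(F)$.

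The kernel of $G\to\mathrm{PGL}_b(F)$ has rank at least $(mab-b^2+1)\operatorname{rk}F$, so it is not scalar. It therefore maps onto $\mathrm{PGL}_a(F)$, and so contains $\mathrm{SL}_a(F)\otimes1$. It follows that $G=\mathrm{SL}_a(F)\otimes H$, where $H=(G\cap(1\otimes\mathrm{GL}_b))^\circ$. The group $H$ is irreducible because $G$ is.

Finally, if $a>mb$, then $\mathrm{SL}_a(F)$ is transitive on the $a\times mb$ matrices of full rank. If $a=mb$, its orbits on these matrices are the fibres of the determinant, and $h\in H$ multiplies the determinant by $(\det h)^m$. In that case a generic orbit exists exactly when $\det H=F^*$. This proves the last condition and the converse. ∎

*Proof of Corollary D.*

(1) If $n\le m$, then $V$ is abelian. For $m\ge2$ this is Theorem A, and for $m=1$ it holds because $V$ is connected of rank $1$. Now [BB24] applies.

(2) We have $n=ab\operatorname{rk}F\ge mb^2\operatorname{rk}F$. So $n<4m$ forces $b=1$, and $n<2m$ also forces $\operatorname{rk}F=1$. In the latter case $H$ is $1$ or $F^*$.

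(3) If $a>mb$, the generic stabiliser in $\mathrm{SL}_a(F)$ is nontrivial. So $a=mb$. For each $h\in H'$, some $g\otimes h\in G$ fixes a generic tuple, so $h$ is scalar. Thus $H$ is connected, solvable and irreducible. Hence $b=1$ and $H=F^*$.

(4) Suppose otherwise. A point stabiliser is generically $(r-1)$-transitive on the simple regular subgroup, which has rank $r\ge3$. Theorem A gives $r\ge r(r-1)/2$, so $r=3$. The simple group is then $\mathrm{PSL}_2(F)$ by the theorem of Cherlin and Frécon [Fr]. This contradicts Lemma 3.1. ∎
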